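\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Rm}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Energy Flux Method for Non-radial Energy Sub-critical Wave Equation near the Critical Regularity\footnote{MSC classes: 35L71, 35L05}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the defocusing equation $\partial_t^2u-\Delta u=-|u|^{p-1}u$ in $\Rm^3$ for all $p\in(3,5)$, with large data that have no symmetry and may have infinite energy. We prove global well-posedness in $H^\sigma\times H^{\sigma-1}$ for $s_p+\frac{2}{3p+5}(1-s_p)<\sigma<1$, where $s_p$ is the critical exponent. This threshold is less than $1/14$ of a derivative above scaling. The solution scatters if the data have the same regularity on the conformal compactification $\mathbb S^3$ of $\Rm^3$, for example if they are compactly supported. The main tool is a bilinear estimate between the non-linear solution and a free wave, derived from the energy flux through null planes.
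\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem
\[
 \left\{\begin{array}{ll} \partial_t^2 u - \Delta u = - |u|^{p-1}u, & (x,t) \in \Rm^3 \times \Rm; \\
 (u,u_t)|_{t=0} = (u_0,u_1), & \end{array}\right.\quad (CP1)
\]
with real data and $3<p<5$. Scaling preserves the norm of $\dot H^{s_p}\times\dot H^{s_p-1}$, where $s_p=3/2-2/(p-1)$, and Lindblad and Sogge \cite{ls} constructed local solutions in this space. Since $s_p<1$, the conserved energy
\[
 \int_{\Rm^3}\left(\frac12|\nabla u|^2+\frac12|u_t|^2+\frac1{p+1}|u|^{p+1}\right)dx
\]
of such a solution is usually infinite. The central question is the following one, recorded as Conjecture 1.1 in Shen \cite{shen}.

\begin{conjecture}\label{conj}
For all data in $\dot H^{s_p}\times\dot H^{s_p-1}$, the solution of (CP1) is global and scatters.
\end{conjecture}

The available results use one of three additional hypotheses.

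\paragraph{A priori estimate} The conclusion holds for solutions that stay bounded in the critical space. This is due to Shen \cite{shen2} in the radial case and to Dodson, Lawrie, Mendelson and Murphy \cite{dlmm} in general.

\paragraph{Radial symmetry} Dodson \cite{dodson} proved the conjecture for radial data. His proof uses radial Strichartz estimates that fail for general data.

\paragraph{Stronger assumptions on initial data} One may ask for more decay or for more regularity.
\begin{itemize}
\item Solutions scatter if the energy density of the data is integrable against $(1+|x|)^\kappa$ for a suitable $\kappa$. The conformal conservation law \cite{gv} needs $\kappa=2$. Shen obtained $\kappa>\frac{3(5-p)}{p+3}$ for radial data \cite{shen}, and later $\kappa>\frac{5-p}2$ without symmetry \cite{shen4}.
\item Dodson \cite{besov} proved global existence for non-radial data in a critical Besov space based on $L^1$.
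\item For non-radial data in $(\dot H^\sigma\cap L^{p+1})\times\dot H^{\sigma-1}$, Kenig, Ponce and Vega \cite{kpv} proved global existence when
\[
 s_p+\frac{2}{7-p}(1-s_p)<\sigma<1.
\]
Bounds on the growth of Sobolev norms below the energy space are given in \cite{shenI}, and in \cite{roy} for compactly supported data.
\end{itemize}

\paragraph{Main Result} Write $\HH^\sigma=H^\sigma\times H^{\sigma-1}(\Rm^3)$, and define the Kelvin transform of a pair by
\[
 \mathcal K(g_0,g_1)=\left(|x|^{-2}g_0(x/|x|^2),\ |x|^{-4}g_1(x/|x|^2)\right).
\]
Let $\mathcal X^\sigma$ consist of all sums $(f_0,f_1)+\mathcal K(g_0,g_1)$, where both pairs belong to $\HH^\sigma$ and have compact support. Thus we treat infinity as one more point at which the data have $\sigma$ derivatives.

\begin{theorem}\label{main}
Let $3<p<5$ and
\[
 \sigma(p)\doteq s_p+\frac{2}{3p+5}(1-s_p)<\sigma<1 .
\]
\begin{itemize}
\item[(a)] For every $(u_0,u_1)\in\HH^\sigma$ the solution of (CP1) is global, $(u,u_t)\in C(\Rm;\HH^\sigma)$, and with $C=C(p,\sigma)$ we have
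\[
 \|u\|_{L^{2(p-1)}(\Rm^3\times[-T,T])}\le C\left(1+T+\|(u_0,u_1)\|_{\HH^\sigma}\right)^C,\qquad T>0.
\]
\item[(b)] For every $(u_0,u_1)\in\mathcal X^\sigma$ the solution is global and belongs to $L^{2(p-1)}(\Rm^3\times\Rm)$. There are free waves $v^\pm$ such that for all $s'\in[1/2,\sigma]$
\[
 \lim_{t\to\pm\infty}\left\|(u-v^\pm,u_t-v_t^\pm)(\cdot,t)\right\|_{\dot H^{s'}\times\dot H^{s'-1}}=0 .
\]
\end{itemize}
\end{theorem}

\begin{table}[h]
\caption{Regularity thresholds for non-radial global existence}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
 & $p\to3^+$ & $p=7/2$ & $p=4$ & $p=9/2$\\ \hline
Kenig--Ponce--Vega \cite{kpv} & 0.750 & 0.871 & 0.944 & 0.986\\ \hline
Theorem \ref{main} & 0.571 & 0.739 & 0.853 & 0.936\\ \hline
Critical exponent $s_p$ & 0.500 & 0.700 & 0.833 & 0.929\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{remark}\label{embed}
We have $\mathcal X^\sigma\subset\dot H^{s'}\times\dot H^{s'-1}$ for $s'\in[1/2,\sigma]$, and in particular for $s'=s_p$. Indeed, fix $b\in C_c^\infty$. The map $g\mapsto\mathcal K(bg)$ is bounded from $\HH^{1/2}$ to $\dot H^{1/2}\times\dot H^{-1/2}$, because $\mathcal K$ preserves the latter norm. It is bounded from $\HH^1$ to $\dot H^1\times L^2$ by a change of variables. Interpolation gives the claim.
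\end{remark}

\begin{remark}
The theorem does not settle Conjecture \ref{conj}. It loses $\sigma(p)-s_p=\frac{5-p}{(p-1)(3p+5)}<\frac1{14}$ derivatives, and part (b) asks for more decay than the critical space provides.
\end{remark}

\begin{remark}
Several ideas come from earlier work. We follow a truncated energy as in the $I$-method \cite{ckstt,shenI}, and integrate by parts in time as in \cite{dodson}. Pairing a plane wave decomposition with norms on null planes is Tataru's null frame technique \cite{tataru}. Bringmann \cite{bringmann} used the energy flux of a non-linear wave to control its interaction with random wave packets. Su and Zhao \cite{sz} recently combined the $I$-method with long-time bilinear estimates for the cubic Schr\"odinger equation, and suggested an extension to the cubic wave equation. The conformal inversion is classical; see for instance \cite{bs}.
\end{remark}

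\paragraph{Notations}
\begin{itemize}
\item We write $\Box=\partial_t^2-\Delta$, $F(u)=|u|^{p-1}u$, $\Phi(u)=|u|^{p+1}/(p+1)$ and
\[
 q_0=2(p-1),\qquad \alpha=p-3,\qquad \beta=\tfrac{5-p}{2}=(p-1)(1-s_p).
\]
An unmarked norm $\|\cdot\|_q$ is a space-time $L^q$ norm. Constants implicit in $\lesssim$ depend only on $p$, $\sigma$ and auxiliary exponents chosen in terms of them.
\item The numbers $L,M,N\ge1$ are dyadic. Fix a real radial bump function $\varphi$ that equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Let $P_{\le M}=\varphi(D/M)$, $P_1=P_{\le1}$, and $P_M=P_{\le M}-P_{\le M/2}$ for $M\ge2$. From now on $f_M=P_Mf$ and $f_{\le M}=P_{\le M}f$.
\item With $K_M(x)=M^3(1+M|x|)^{-4}$ we put $f_M^*=K_M*(|f_M|+M^{-1}|\partial_tf_M|)$, the convolution being in $x$. At each time we have
\begin{equation}\label{peetre}
 M^{-j}|\nabla^jf_M(x')|+M^{-1}|\partial_tf_M(x')|+f_M^*(x')\lesssim_j(1+M|x-x'|)^4f_M^*(x).
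\end{equation}
\end{itemize}

\section{Motivation}

A conformal inversion turns scattering into a problem on a finite time interval, at the price of a coefficient. We therefore work with
\begin{equation}\label{eqa}
 \Box u=-a(x,t)F(u).
\end{equation}
Here $a(\cdot,t)$ is radial, and its supremum and total variation in $|x|$ are bounded uniformly in $t$. We recall the local theory.

\begin{proposition}\label{local}
Let $s_p<\sigma<1$.
\begin{itemize}
\item[(i)] Data in $\HH^\sigma$ generate a solution of \eqref{eqa} for a time depending only on $a$ and their norm. It satisfies $u\in L^{q_0}$ and $(u,u_t)\in C_t\HH^\sigma\cap L^4_t(W^{\sigma-1/2,4}\times W^{\sigma-3/2,4})$. It can be continued as long as its $L^{q_0}$ norm stays finite.
\item[(ii)] Two distributional solutions in $L^{q_0}$ of a bounded backward light cone coincide if they have the same Cauchy data on its base.
\item[(iii)] If $a=1$, the data lie in $\dot H^{s'}\times\dot H^{s'-1}$ for all $s'\in[1/2,\sigma]$, and $\|u\|_{q_0}$ is finite on the maximal lifespan, then $u$ is global and scatters in these spaces.
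\end{itemize}
\end{proposition}

Parts (i) and (iii) follow by the usual iteration \cite{ls} from the Strichartz estimates and
\[
 \|aF(u)\|_{L^{4/3}W^{\theta,4/3}}\le C_a\|u\|_{q_0}^{p-1}\|u\|_{L^4W^{\theta,4}},\qquad 0\le\theta<1/2,
\]
or its homogeneous version. For $a=1$ this is the fractional chain rule \cite{cw}. In general $a(\cdot,t)$ is a constant plus a superposition of indicator functions of balls, and these are uniformly bounded multipliers on $W^{\theta,4/3}$ for $0\le\theta<3/4$ \cite{str}. In (ii) the difference $w$ solves $\Box w=Vw$ with $V\in L^2$ and zero data. It vanishes by finite speed of propagation and the $L^{4/3}\to L^4$ estimate.

Most of the paper is devoted to the following bound.

\begin{proposition}\label{apriori}
Let $\sigma(p)<\sigma<1$, and let $a=1$ or $a=((1-t)^2-|x|^2)_+^\alpha$. If $u$ solves \eqref{eqa} on $[0,T]\subset[0,1]$ and its data have $\HH^\sigma$ norm at most $A$, then $\|u\|_{q_0}\le C(1+A)^C$, where $C=C(p,\sigma)$.
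\end{proposition}

The idea is as follows. Split $u=y+h$ with $y=P_{\le N}u$. The rough part $h$ travels through the potential $|y|^{p-1}$. If we know only the energy of $y$ at each time, this potential is a perturbation only on very short intervals, and the energy increments of these intervals add up. However, the energy identity also bounds the flux of $y$ through every null plane. Since a free wave is a superposition of plane waves, the flux makes the potential a small perturbation for high frequencies on the whole of $[0,1]$.

A second difficulty is that $F$ is not smooth at the origin, so low frequencies directly produce high ones. We measure this effect in Lemma \ref{tail}. It is the reason why $\sigma(p)>s_p$.

\paragraph{Parameters} Fix $\tau\in(\sigma(p),\sigma)$. For a large $N$ put
\[
 E=N^{2-2\tau},\qquad N_*=N^{1-\delta},\qquad \delta=\frac{\tau-s_p}{1-s_p}\in(0,1),\qquad\text{so that}\quad E^{(p-1)/2}=N_*^\beta .
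\]
The inequality $\tau>\sigma(p)$ says exactly that $\delta(\beta+2p)>1$. Also $s_p-1/2=\alpha/(p-1)<\alpha$. We may therefore fix a non-integer $\gamma\in(3,p)$ and a number $\mu$ with
\begin{equation}\label{param}
 \delta(\beta+2\gamma)>1,\qquad s_p-\tfrac12<\mu<\min\left(\alpha,\tau-\tfrac12\right).
\end{equation}
Next $\eps>0$ is chosen small in terms of these exponents. Finally $N$ is chosen larger than a constant depending on all of them, and such that $(1+A)^{p+1}\le N^{(\sigma-\tau)/2}$.

\section{Energy Flux through Null Planes}

Let $u$ be as in Proposition \ref{apriori}; note that $0\le a\le1$ and $a_t\le0$. Put $y=P_{\le N}u$ and $h=u-y=\sum_{L\ge2N}u_L$. The density $e=\frac12|\nabla_{x,t}y|^2+a\Phi(y)$ satisfies
\[
 \partial_te-\operatorname{div}(y_t\nabla y)=a_t\Phi(y)+S,\qquad S=y_t\left[aF(y)-P_{\le N}(aF(u))\right].
\]
Fix a function $\zeta$ increasing from $0$ to $1$, such that $\zeta'$ is Schwartz, positive on $[-1,1]$, and has Fourier support in $[-1/8,1/8]$. We use the weights
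\[
 \chi=1\qquad\text{and}\qquad\chi=1-\zeta(N(t-x\cdot\omega-c)),\quad \omega\in\mathbb S^2,\ c\in\Rm .
\]
Their spatial frequencies lie in $|\xi|\le N/8$. Let $D_\omega y=(y_t+\omega\cdot\nabla y,\ \omega\times\nabla y)$, so that $e+y_t\,\omega\cdot\nabla y\ge\frac12|D_\omega y|^2$. Define the continuous function
\[
 \mathcal E(T)=\sup_{\chi,\ t\le T}\left[\int\chi e(x,t)\,dx+\int_0^t\!\!\int\left(\chi|a_t|\Phi(y)+\frac12|\chi_t||D_\omega y|^2\right)dxdt'\right].
\]
By Bernstein's inequality and $\sigma>s_p$, the initial energy of $y$ is $O((1+A)^{p+1}N^{2-2\sigma})$. Multiplying the identity above by $\chi$ and integrating, we obtain
\begin{equation}\label{energy}
 \mathcal E(T)\lesssim N^{-\eps}E+\sup_{\chi,\ t\le T}\left|\int_0^t\!\!\int\chi S\,dxdt'\right| .
\end{equation}

\paragraph{Bootstrap hypothesis} Until the end of Section \ref{secinc} all norms are taken on $\Rm^3\times[0,T]$, and we assume
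\begin{equation}\label{boot}
 \mathcal E(T)\le E,\qquad \sum_{L\ge N}\|u_L^*\|_q\le N^{\frac32-\frac4q-\tau}\quad\text{for }q=p+1,\ q_0 .
\end{equation}
We shall recover both inequalities with an extra factor $1/2$. Since $T\le1$, the first one gives $\|(y,y_t)\|_{L^\infty\HH^1}\lesssim E^{1/2}$. Hence
\begin{equation}\label{bern}
 \|y_M^*\|_{L^\infty_tL^r_x}\lesssim E^{1/2}M^{1/2-3/r},\qquad 2\le r\le\infty .
\end{equation}
Let $\Sigma_{\omega,c}$ be the null plane $\{t-x\cdot\omega=c,\ 0\le t\le T\}$. The quantity $\mathcal E(T)$ controls the averages of $\|D_\omega y\|^2_{L^2(\Sigma_{\omega,c})}$ over intervals in $c$ of length $1/N$. Since $y$ has frequency at most $2N$, we have $|D_\omega y|^2\lesssim K_N*|D_\omega y|^2$. Therefore
\begin{equation}\label{flux}
 \sup_{\omega,c}\|D_\omega y\|_{L^2(\Sigma_{\omega,c})}\lesssim E^{1/2}.
\end{equation}

The next lemma is the key estimate. Its proof uses \eqref{bern} and \eqref{flux}, but no equation for $y$.

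\begin{lemma}\label{bilinear}
If $M\le2N$ and $\hat f$ is supported in $L/2\le|\xi|\le2L$, then
\[
 \|y_M^*\,e^{\pm it|D|}f\|_2\lesssim E^{1/2}\log(2M)\min(1,L/M)\,\|f\|_{L^2}.
\]
\end{lemma}

\begin{proof}
The case $M=1$ follows from \eqref{bern}, so let $M\ge2$. We may translate $f$ and apply Minkowski's inequality, so it suffices to treat $g=y_M$ and $g=M^{-1}\partial_ty_M$ in place of $y_M^*$. By conjugation we consider only $\phi=e^{-it|D|}f$. After a finite partition and a rotation, $\hat f$ is supported in the cone over a square $\kappa_0$ of side $1/200$, centred at $(0,0,1)$ in the plane $\xi_3=1$. We identify subsets of $\kappa_0$ with sets of directions.

Choose a smooth real symbol $m$, homogeneous of degree zero and supported in $\xi_3\ge-|\xi|/10$, with $m(\xi)+m(-\xi)=1$. Since $g$ is real, $g=2\operatorname{Re}g^+$ with $g^+=m(D)g$. It remains to estimate $g^+\phi$. The frequencies of these two factors make an angle of at most $2\pi/3$.

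\emph{Angular decomposition.} Let $\mathcal D_j$ be the family of dyadic subsquares of $\kappa_0$ of generation $j$. For $\kappa\in\mathcal D_j$, $j\ge1$, with central direction $\omega_\kappa$, put $p_\kappa(\xi)=\varphi(2^j(\xi/|\xi|-\omega_\kappa))$. Put $p_{\kappa_0}=1$. Let $\kappa'$ be the parent of $\kappa$, and let $f_\kappa$, $\phi_\kappa$ be the sharp Fourier restrictions to the cone over $\kappa$. With $2^J=M^2$, telescoping gives
\begin{equation}\label{whitney}
 g^+\phi=\sum_{j=1}^J\sum_{\kappa\in\mathcal D_j}g_\kappa\phi_\kappa+\sum_{\kappa\in\mathcal D_J}(p_\kappa(D)g^+)\phi_\kappa,\qquad g_\kappa=(p_{\kappa'}-p_\kappa)(D)g^+ .
\end{equation}

Fix $j$ and write $\theta=2^{-j}$. For $\omega\in\kappa\in\mathcal D_j$ we have $|\omega\times\xi|\simeq M\theta$ on the Fourier support of $g_\kappa$. Suppose $g=y_M$. Multiplying the symbol of $(p_{\kappa'}-p_\kappa)(D)m(D)P_M$ by $-i(\omega\times\xi)/|\omega\times\xi|^2$, we write $g_\kappa=k*(\omega\times\nabla y)$. The symbol $\hat k$ has size $(M\theta)^{-1}$ and is adapted to an $M\times M\theta\times M\theta$ box, so $\|k\|_{L^1}\lesssim(M\theta)^{-1}$. If $g=M^{-1}\partial_ty_M$, we write $\partial_t=(\partial_t+\omega\cdot\nabla)-\omega\cdot\nabla$. The first part acts on $y$ as a component of $D_\omega$, and the second is treated as before. In both cases \eqref{flux} and Minkowski's inequality give
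\begin{equation}\label{trace}
 \sup_c\|g_\kappa\|_{L^2(\Sigma_{\omega,c})}\lesssim(M\theta)^{-1}E^{1/2},\qquad\omega\in\kappa .
\end{equation}

\emph{Plane waves.} Divide each $\kappa$ into dyadic squares $\iota$ of side comparable to $\rho=\theta\min(1,M/L)$. In polar coordinates,
\[
 \phi_\iota(x,t)=\int_\iota\psi_\omega(x\cdot\omega-t)\,d\omega,\qquad \psi_\omega(s)=(2\pi)^{-3}\int_0^\infty e^{irs}\hat f(r\omega)r^2dr .
\]
Plancherel's theorem and Cauchy--Schwarz give $\int_\iota\|\psi_\omega\|_{L^2(\Rm)}d\omega\lesssim\rho L\|f_\iota\|_{L^2}$. Each plane wave is constant on the planes $\Sigma_{\omega,c}$, so \eqref{trace} yields
\[
 \|g_\kappa\phi_\iota\|_2\lesssim\frac{\rho L}{M\theta}E^{1/2}\|f_\iota\|_{L^2}=\min(1,L/M)E^{1/2}\|f_\iota\|_{L^2}.
\]

\emph{Orthogonality.} Let $\xi$ and $\eta$ be frequencies of $\phi_\iota$ and $g_\kappa$. Then $|\xi+\eta|\gtrsim\max(L,M)$, and the component of $\eta$ orthogonal to $\xi$ is $O(M\theta)$. Up to sign, the direction of $\xi+\eta$ is therefore within $O(\rho)$ of $\iota$. So for fixed $j$ the products $g_\kappa\phi_\iota$ have boundedly overlapping spatial Fourier supports. It follows that each generation in \eqref{whitney} has norm $\lesssim\min(1,L/M)E^{1/2}\|f\|_{L^2}$.

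For the last sum in \eqref{whitney} we use the same orthogonality, $T\le1$, and the Bernstein bound $\|p_\kappa(D)g^+\|_\infty\lesssim2^{-J}(EM)^{1/2}\le E^{1/2}/M$. Summing over the generations finishes the proof.
\end{proof}

\section{A High Frequency Estimate}

Define
\[
 Y_0=\sum_{M\le2N}y_M^*,\qquad Y_1=\sum_{L\ge N}u_L^*,\qquad W_0=Y_0^{\frac{p-1}2},\qquad W=(Y_0+Y_1)^{\frac{p-1}2}.
\]
Since $u_M=y_M$ for $M\le N/2$, we have $\sum_Mu_M^*\le Y_0+Y_1$. The strengths of the potentials $W^2$ and $W_0^2$ at frequency $L$ are measured by
\[
 k(L)=N^\eps\left(\frac{N_*}{\min(L,N)}\right)^\beta,\qquad k_0(L)=k(L)\min(1,N/L).
\]
Fix a dyadic $L_0\simeq N^{2\eps/\beta}N_*$. Then $L_0\le N/2$, and $k(L)\lesssim N^{-\eps}$ for all $L\ge L_0$.

\begin{lemma}\label{linear}
Let $L\ge L_0$ and $\Box v_L=P_L(Wg+R)$. Put
\[
 X=\|(v_L,\partial_tv_L)|_{t=0}\|_{\HH^{1/2}}+k(L)^{1/2}\|g\|_2+\|R\|_{L^1L^2}.
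\]
Then
\[
 \|v_L^*\|_4+L^{1/2}\|v_L^*\|_{L^\infty L^2}+k_0(L)^{-1/2}\|W_0v_L^*\|_2+k(L)^{-1/2}\|Wv_L^*\|_2\lesssim X .
\]
\end{lemma}

\begin{proof}
Let $\phi=e^{\pm it|D|}f$ with $f$ as in Lemma \ref{bilinear} and $L^{1/2}\|f\|_{L^2}=1$. That lemma and \eqref{bern} give
\[
 \iint(y_M^*)^{p-1}|\phi|^2\lesssim(EM)^{\alpha/2}\,E\,(\log N)^2\min(1,L/M)^2L^{-1}.
\]
Here $\alpha/2=1-\beta\in(0,1)$. We sum over $M\le2N$ by the triangle inequality in $L^{p-1}(|\phi|^2dxdt)$ and obtain
\[
 \|W_0\phi\|_2^2\lesssim(\log N)^2N_*^\beta\min(L,N)^{1-\beta}L^{-1}=(\log N)^2N^{-\eps}k_0(L).
\]
Also $\|W_0\|_\infty\lesssim N$ and $Lk_0(L)\ge1$, so $\|W_0\phi\|_{L^\infty L^2}\lesssim Nk_0(L)^{1/2}$. By interpolation there is $q=q(\eps)>2$ with
\begin{equation}\label{kato0}
 \|W_0\phi\|_{L^qL^2}\lesssim k_0(L)^{1/2}.
\end{equation}
By \eqref{boot},
\begin{equation}\label{y1}
 \|Y_1^{(p-1)/2}\|_4^2\le N^{-(p-1)(\tau-s_p)}=(N_*/N)^\beta\le k(L).
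\end{equation}
Together with the Strichartz estimate $\|\phi\|_4\lesssim1$, these give $\|W\phi\|_2\lesssim k(L)^{1/2}$. By duality,
\[
 \left\|\int_0^te^{\mp it'|D|}P_L(Wg)\,dt'\right\|_{H^{-1/2}}\lesssim k(L)^{1/2}\|g\|_2,\qquad t\le T.
\]

This proves the $L^\infty L^2$ bound. We now use Duhamel's formula and the Christ--Kiselev lemma \cite{ck}, which applies because $4>2$ and $q>2$. It transfers the $L^4$ estimate and \eqref{kato0} to $v_L$, to $L^{-1}\partial_tv_L$ and to all their spatial translates. The term $R$ is handled by Minkowski's inequality. Averaging the translates against $K_L$ gives the bounds for $\|v_L^*\|_4$ and $\|W_0v_L^*\|_2$. The last bound follows from these two and \eqref{y1}.
\end{proof}

Let $Q_L=Q(D/L)$, where $Q\in C_c^\infty(\Rm^3\setminus\{0\})$ equals $1$ for $1/16\le|\xi|\le16$. The following point-wise estimate controls the high frequencies that $F$ creates.

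\begin{lemma}\label{tail}
For any real function $v$,
\[
 |Q_LF(v_{\le L})|\lesssim\Big(\sum_{M\le L}v_M^*\Big)^{p-1}\sum_{M\le L}(M/L)^\gamma v_M^* .
\]
\end{lemma}

\begin{proof}
Fix a time and a point $x$. Let $Y$ and $G$ be the values at $x$ of the first and second sums; we may assume that $Y>0$. Put $\nu=L(G/Y)^{1/\gamma}$, so that $v_M^*(x)\le Y(\nu/M)^\gamma$.

Given $x'$, let $R=1+L|x-x'|$. By \eqref{peetre}, $|\nabla^jv_M|\lesssim R^4M^jv_M^*(x)$ on the ball $B(x,|x-x'|)$. Let $n=\lfloor\gamma\rfloor$. Summing separately over $M\le\nu$ and $M>\nu$, we find that on this ball
\[
 |\nabla^jv_{\le L}|\lesssim R^4Y\nu^j,\qquad 0\le j\le n.
\]
The values of $\nabla^nv_{\le L}$ at two points of the ball at distance $r$ differ by
\[
 \lesssim R^4Y\nu^\gamma\sum_MM^{n-\gamma}\min(1,Mr)\lesssim R^4Y\nu^\gamma r^{\gamma-n}.
\]
Thus $z\mapsto v_{\le L}(x+z/\nu)/(R^4Y)$ is bounded in $C^\gamma$ on the rescaled ball. Since $\gamma<p$, so is its composition with $F$. By homogeneity, $F(v_{\le L}(x'))$ differs from its Taylor polynomial of degree $n$ at $x$ by $O((R^4Y)^p(\nu|x-x'|)^\gamma)$.

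The kernel of $Q_L$ decays rapidly at scale $1/L$ and annihilates polynomials. Hence $|Q_LF(v_{\le L})(x)|\lesssim Y^p(\nu/L)^\gamma=Y^{p-1}G$.
\end{proof}

We now introduce
\[
 c_L=N^{\frac12-\tau}\begin{cases}(N/L)^{1/2},&L\le N,\\ (N/L)^\mu,&L\ge N,\end{cases}\qquad b_L=\|Wu_L^*\|_2,\qquad B_L=c_L+\sum_M\min(1,M/L)^\gamma b_M .
\]
Observe that $Nc_N^2=E$ and $c_L^2\ge E/L$.

\begin{lemma}\label{source}
Let $L\ge L_0$. There are $g$ and $R$ with $\|g\|_2\lesssim B_L$ and $\|R\|_{L^1L^2}\lesssim(LN)^{-10}$, such that the spatial Fourier transforms of $aF(u)$ and $Wg+R$ agree for $L/8<|\xi|<8L$. If $L\ge2N$, the same holds for $aF(y)$ and $W_0g+R$, with $\|g\|_2\lesssim(N/L)^{1/2}B_N$.
\end{lemma}

\begin{proof}
Let $\Lambda=L^{1-\eps}$. We first split $a=a'+a''$, with $a',a''\ge0$ and
\begin{equation}\label{split}
 |\nabla^ja'|\lesssim_j\Lambda^j,\qquad a''\lesssim\Lambda^{-\alpha},\qquad (a'')^2\lesssim\Lambda^{-1-\alpha}|a_t| .
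\end{equation}
For $a=1$ take $a''=0$. Otherwise put $\Omega=(1-t)^2-|x|^2$ and $d=1-t-|x|$. Inside the cone we have $d^2\le(1-t)d\le\Omega\le2(1-t)d$ and $|a_t|=2\alpha(1-t)\Omega^{\alpha-1}$. Take
\[
 a'=a\,\eta\big(\Lambda(1-t)-(1+\Lambda^2|x|^2)^{1/2}\big),
\]
where $\eta$ is smooth and increasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. On the support of $a'$ we have $d\ge1/\Lambda$, and hence $|\nabla^j\Omega|\lesssim\Lambda^j\Omega$. On the support of $a''$ we have $d\le3/\Lambda$. This proves \eqref{split}.

\emph{The part near the cone.} We have $a''|F(u)|\lesssim W\,a''|u|^{(p+1)/2}$. By \eqref{boot} and $\tau>s_p$ we also have $\|h\|_{p+1}^{p+1}\lesssim E/N$. Hence \eqref{split} and \eqref{boot} give
\[
 \iint(a'')^2|y|^{p+1}\lesssim\Lambda^{-1-\alpha}E\le E/L,\qquad \iint(a'')^2|h|^{p+1}\lesssim\Lambda^{-2\alpha}E/N\le c_L^2 .
\]
Here we used $\mu<\alpha$ and the smallness of $\eps$.

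\emph{The smooth part.} Write
\[
 a'F(u)=a'\left[F(u)-F(u_{\le L})\right]+a'Q_LF(u_{\le L})+a'(1-Q_L)F(u_{\le L}).
\]
By the mean value theorem and Lemma \ref{tail}, the first two terms are bounded by a constant times $W^2\sum_M\min(1,M/L)^\gamma u_M^*$. In the third term we may replace $a'$ by $(1-P_{\le L/32})a'$ without changing the Fourier transform on the annulus. Call the result $R$. By \eqref{split}, the new coefficient is $O_j(L^{-\eps j})$ for every $j$. By Bernstein's inequality and $\|u\|_{p+1}\lesssim E^{1/2}$, we have $\|F(u_{\le L})\|_{L^1L^2}\lesssim(LN)^C$. Since $L\ge N^{1-\delta}$, a large $j$ gives the bound for $R$.

If $L\ge2N$, then $y=y_{\le L}$, and the same argument applies to $y$ with $W_0$ in place of $W$. Since $y_M^*\lesssim u_M^*$, it gives
\[
 \|g\|_2\lesssim(E/L)^{1/2}+\sum_{M\le2N}(M/L)^\gamma b_M\lesssim(N/L)^{1/2}B_N.\qedhere
\]
\end{proof}

The data of $u_L$ have $\HH^{1/2}$ norm $\lesssim AL^{1/2-\sigma}\le N^{-\eps}c_L$. Put $X_L=N^{-\eps}c_L+k(L)^{1/2}B_L$. Lemmas \ref{linear} and \ref{source} show that for $L\ge L_0$
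\begin{equation}\label{ul}
 \|u_L^*\|_4+L^{1/2}\|u_L^*\|_{L^\infty L^2}+k_0(L)^{-1/2}\|W_0u_L^*\|_2+k(L)^{-1/2}b_L\lesssim X_L .
\end{equation}

\begin{proposition}\label{high}
For $L\ge N/2$ we have $X_L\lesssim N^{-\eps/4}c_L$.
\end{proposition}

\begin{proof}
We begin with a crude bound for $M<L_0$. Split $Y_0+Y_1=Y'+Y''$, where $Y'=\sum_{M\le N_*}y_M^*$. By \eqref{bern} we have $\|y_M^*\|_{p+1}^{p+1}\lesssim E(N_*/M)^\beta$. Using also \eqref{boot}, we obtain
\[
 \|Y'\|_\infty^{(p-1)/2}\lesssim(EN_*)^{(p-1)/4}=N_*,\qquad \|Y''\|_{p+1}^{p+1}\lesssim E .
\]
H\"older's inequality then gives
\[
 b_M\lesssim N_*\|y_M^*\|_2+E^{\frac{p-1}{2(p+1)}}\|y_M^*\|_{p+1}\lesssim E^{1/2}(1+N_*/M),\qquad M<L_0 .
\]
So these frequencies contribute $O((L_0/L)^\gamma E^{1/2})$ to $B_L$ when $L\ge L_0$.

Put $d_L=c_L+(L_0/L)^\gamma E^{1/2}$ and $\Theta=\sup_{L\ge L_0}b_L/d_L$. This supremum is finite, because $W\in L^4$ and $\sup_LL^{\sigma-1/2}\|u_L^*\|_4<\infty$ by Proposition \ref{local}. For $L\ge L_0$,
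\[
 \sum_{M\ge L_0}\min(1,M/L)^\gamma d_M\lesssim c_L+\log(2L)(L_0/L)^\gamma E^{1/2}\lesssim(\log N)\,d_L .
\]
For $L\ge N^2$ the last step holds because the term with the logarithm is $O(c_L)$. Thus $B_L\lesssim(1+\Theta\log N)d_L$, and \eqref{ul} gives $\Theta\lesssim1+N^{-\eps}\Theta\log N$. Since $N$ is large, we conclude that $\Theta\lesssim1$ and $B_L\lesssim(\log N)d_L$.

Now let $L\ge N/2$. Then $d_L\lesssim(1+(L_0/N)^\gamma N^{1/2})c_L$. By the first inequality in \eqref{param}, if $\eps$ is small, then
\[
 k(L)\,(L_0/N)^{2\gamma}N\lesssim N^{1-\delta(\beta+2\gamma)+\eps+4\gamma\eps/\beta}\le N^{-\eps}.
\]
Hence $k(L)^{1/2}B_L\lesssim N^{-\eps/2}(\log N)c_L$, and the proposition follows.
\end{proof}

\section{An Energy Increment Estimate}\label{secinc}

\begin{proposition}\label{increment}
For each weight $\chi$ and each $t\le T$ we have $\left|\int_0^t\!\int\chi S\right|\lesssim N^{-\eps/4}E$.
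\end{proposition}

\begin{proof}
All integrals below are over $\Rm^3\times[0,t]$. Let $X=\sum_{L\ge N/2}X_L$. Proposition \ref{high} gives
\begin{equation}\label{X}
 NX^2\lesssim N^{-\eps/2}E .
\end{equation}
Moving $P_{\le N}$ to the other factor, we have $\iint\chi S=I_1-I_2-I_3$, where
\begin{align*}
 I_1&=\iint aF(u)\,(1-P_{\le N})(\chi y_t),\\
 I_2&=\iint\chi a\,y_t\left[F(y+h)-F(y)-F'(y)h\right],\qquad I_3=\iint\chi a\,h\,\partial_tF(y).
\end{align*}

Because $\chi$ has frequency at most $N/8$, only $u_{N/2}$ and $u_N$ contribute to $\psi=(1-P_{\le N})(\chi y_t)$. Thus $\psi$ has frequencies in $N\le|\xi|\le3N$, and $|\psi|\lesssim N(u_{N/2}^*+u_N^*)$. Lemma \ref{source} and \eqref{ul} give
\[
 |I_1|\lesssim B_N\,N\,k(N)^{1/2}X+N^{-10}\lesssim NX^2 .
\]
Since $|y_t|\lesssim NY_0$, Taylor's formula gives
\[
 |I_2|\lesssim\iint|y_t|(|y|+|h|)^{p-2}h^2\lesssim N\Big(\sum_{L\ge2N}b_L\Big)^2\lesssim NX^2 .
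\]

In $I_3$ we expand $h$ and integrate by parts in time:
\[
 I_3=\left[\int\chi ahF(y)\,dx\right]_0^t-\sum_{L\ge2N}\iint aF(y)\,\partial_t(\chi u_L)-\sum_{L\ge2N}\iint\chi a_tF(y)u_L .
\]
By \eqref{ul} and \eqref{bern}, the boundary terms are bounded by a constant times
\[
 \|h\|_{L^\infty L^2}\|y\|^p_{L^\infty L^{2p}}\lesssim N^{-1/2}X\,E^{p/2}N^{\alpha/2}=(N_*/N)^\beta(EN)^{1/2}X .
\]
The function $\partial_t(\chi u_L)$ has frequencies in $L/4\le|\xi|\le3L$ and is $O(Lu_L^*)$. The second part of Lemma \ref{source} and \eqref{ul} bound the first sum by a constant times
\[
 N^{-10}+\sum_{L\ge2N}(N/L)^{1/2}B_N\,L\,k_0(L)^{1/2}X_L\lesssim N^{-10}+Nk(N)^{1/2}B_NX\lesssim NX^2 .
\]

For the second sum, note that $|a_t|\lesssim1+(1-t-|x|)^{\alpha-1}$ inside the cone, and $a_t=0$ outside. So the average of $|a_t|$ over any spatial ball of radius $1/L$ is $O(L)$. By \eqref{peetre}, the function $W_0u_L^*$ varies by a bounded factor on such a ball. Therefore
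\[
 \iint|a_t||y|^{p-1}u_L^2\lesssim L\|W_0u_L^*\|_2^2\lesssim Lk_0(L)X_L^2\lesssim NX_L^2 .
\]
Since $\iint|a_t||y|^{p+1}\lesssim E$, Cauchy--Schwarz shows that the second sum is $O((EN)^{1/2}X)$. The proposition now follows from \eqref{X}.
\end{proof}

\section{Completion of the Proof}

\paragraph{Proof of Proposition \ref{apriori}} Assume \eqref{boot}. By \eqref{energy} and Proposition \ref{increment} we have $\mathcal E(T)\lesssim N^{-\eps/4}E$. By \eqref{ul}, Bernstein's inequality and interpolation, $\|u_L^*\|_q\lesssim L^{1-4/q}X_L$ for $q\ge4$. If $q=p+1$ or $q=q_0$, then $1-4/q\le s_p-1/2<\mu$. Proposition \ref{high} therefore gives
\[
 \sum_{L\ge N}\|u_L^*\|_q\lesssim N^{-\eps/4}N^{\frac32-\frac4q-\tau}.
\]
For large $N$, both inequalities in \eqref{boot} are improved by a factor $1/2$. Their left sides are continuous in $T$, and the improved inequalities hold at $T=0$. So \eqref{boot} holds on the whole interval, and $\|u\|_{q_0}\lesssim N^C$ by \eqref{bern}. Since $N$ can be chosen polynomial in $1+A$, the proof is complete. \qed

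\paragraph{Global existence} Take $a=1$. The rescaled solution $T^{2/(p-1)}u(Tx,Tt)$, $T\ge1$, has data of norm $\lesssim T^C\|(u_0,u_1)\|_{\HH^\sigma}$. Propositions \ref{apriori} and \ref{local}, together with time reversal, prove part (a) of Theorem \ref{main}.

Now let $(u_0,u_1)=(f_0,f_1)+\mathcal K(g_0,g_1)\in\mathcal X^\sigma$. These data are locally in $\HH^\sigma$. We truncate them and patch the resulting solutions by Proposition \ref{local}(ii). This gives a solution $u\in L^{q_0}_{loc}(\Rm^3\times\Rm)$, which agrees with the local solution of (CP1). By Remark \ref{embed}, Proposition \ref{local}(iii) and time reversal, part (b) reduces to
\begin{equation}\label{goal}
 \int_0^\infty\!\!\int_{\Rm^3}|u|^{q_0}dxdt<\infty .
\end{equation}

\paragraph{Near spatial infinity} For $|x|>t\ge0$ put
\[
 (x',t')=\frac{(x,t)}{|x|^2-t^2},\qquad\Omega'=|x'|^2-t'^2,\qquad u'(x',t')=u(x,t)/\Omega' .
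\]
Conformal covariance gives $\Box u'=\Omega'^{-3}\Box u$, and $dxdt=\Omega'^{-4}dx'dt'$. Thus $u'$ solves \eqref{eqa} with $a=(\Omega')_+^\alpha$ in the region $|x'|>t'$. Its data are $(g_0,g_1)$ for small $x'\ne0$.

Cut off this coefficient for large $|x'|$ and apply Proposition \ref{local}(i),(ii). It follows that $u'$ extends across the cone $|x'|=t'$ to a solution on $\{t'\ge0,\ |x'|+t'<r_0\}$ for some $r_0>0$, with the regularity given in (i). After rescaling $u$ we may assume that $r_0=10$. Since $q_0>4$, we obtain
\begin{equation}\label{outer}
 \iint_{t\ge0,\ |x|-t\ge1/3}|u|^{q_0}dxdt=\iint_{0\le t'<|x'|,\ |x'|+t'\le3}\Omega'^{\,q_0-4}|u'|^{q_0}dx'dt'<\infty .
\end{equation}

\paragraph{Data on a hyperboloid} For $t+1>|x|$ put
\[
 (\tilde x,1-\tilde t)=\frac{(x,t+1)}{(t+1)^2-|x|^2},\qquad\Omega=(1-\tilde t)^2-|\tilde x|^2,\qquad\tilde u(\tilde x,\tilde t)=u(x,t)/\Omega .
\]
Then $\tilde u$ solves \eqref{eqa} with $a=\Omega_+^\alpha$ in the cone $|\tilde x|<1-\tilde t$. The part $\Gamma$ of this cone where $\tilde t\ge0$ corresponds to the region $t\ge(|x|^2+1/4)^{1/2}-1/2$.

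With $m=1-\tilde t-|\tilde x|$ and $n=1-\tilde t+|\tilde x|$, the two inversions are related by
\[
 |x'|-t'=\frac m{1-m},\qquad|x'|+t'=\frac n{n-1},\qquad\frac{x'}{|x'|}=\frac{\tilde x}{|\tilde x|},\qquad\tilde u=\frac{u'}{(1-m)(n-1)} .
\]
Near the sphere $\{|\tilde x|=1,\ \tilde t=0\}$, where $m=0$ and $n=2$, this is a smooth conformal change of variables. The last formula therefore extends $\tilde u$, as a solution, to a neighbourhood $\mathcal O$ of the closed ball $\{|\tilde x|\le1,\ \tilde t=0\}$.

We next check the regularity of its Cauchy data. Any solution $v$ given by Proposition \ref{local}(i) satisfies, on compact time intervals,
\[
 \sup_L\left(L^\sigma\|v_L^*\|_2+L^{\sigma-1/2}\|v_L^*\|_4\right)<\infty .
\]
Since $v_L^*$ controls $v_L$ and $L^{-1}\nabla_{x,t}v_L$, the function $v$ belongs locally to the space-time Besov spaces $B^\sigma_{2,\infty}$ and $B^{\sigma-1/2}_{4,\infty}$. These local spaces, like $L^{q_0}_{loc}$, are preserved by smooth changes of variables and by smooth factors. So $\tilde u$ belongs to all three in $\mathcal O$. H\"older's inequality applied to differences then shows that $F(\tilde u)$ is locally in $B^{\sigma-1/2}_{4/3,\infty}$.

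Fix $\sigma'\in(\sigma(p),\sigma)$ and a cut-off $\vartheta=\vartheta_1(\tilde x)\vartheta_2(\tilde t)\in C_c^\infty(\mathcal O)$ equal to $1$ near the closed ball. Then
\[
 \Box(\vartheta\tilde u)=-\vartheta aF(\tilde u)+2\partial_{\tilde t}(\vartheta_{\tilde t}\tilde u)-2\operatorname{div}(\tilde u\nabla\vartheta)-(\Box\vartheta)\tilde u .
\]
The first term lies in $L^{4/3}W^{\sigma'-1/2,4/3}$, and the last two lie in $L^1H^{\sigma'-1}$. The function $\vartheta_{\tilde t}\tilde u$ lies in $L^1H^{\sigma'}$ and vanishes near $\tilde t=0$, so in Duhamel's formula we may integrate the second term by parts. The Strichartz estimates now show that the Cauchy data of $\vartheta\tilde u$ at $\tilde t=0$ belong to $\HH^{\sigma'}$.

\paragraph{Global integral estimate} By Propositions \ref{apriori} and \ref{local}(i), these data generate a solution $U\in L^{q_0}(\Rm^3\times[0,1])$ of \eqref{eqa} with $a=\Omega_+^\alpha$. Applying Proposition \ref{local}(ii) to the compact backward cones in $\Gamma$, we find that $U=\tilde u$ in $\Gamma$. Since $\Omega\le1$ there,
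\[
 \iint_{t\ge(|x|^2+1/4)^{1/2}-1/2}|u|^{q_0}dxdt=\iint_\Gamma\Omega^{q_0-4}|U|^{q_0}d\tilde xd\tilde t<\infty .
\]
This region and the one in \eqref{outer} cover the half-space $t\ge0$ up to a bounded set. Hence \eqref{goal} holds, and Theorem \ref{main} is proved. \qed

\end{document}
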